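\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Torus bifurcation without a Lyapunov condition]{Torus bifurcation in averaging theory without a Lyapunov condition}
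\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic differential equations in $\R^n$ whose first non-vanishing averaged function has a pair of eigenvalues crossing the imaginary axis. We prove that the crossing alone forces invariant tori to bifurcate from a periodic solution, with no hypothesis on the nonlinear terms, for all small values of the perturbation parameter $\e$ outside a set of Hausdorff dimension zero. It suffices that the argument of the critical multiplier be Diophantine for smooth equations, and Bruno for analytic ones. Both conditions are optimal. For analytic equations the crossing need not be transversal. If it is, exceptional values of $\e$ can only occur when all the Birkhoff coefficients vanish identically.
\end{abstract}

\keywords{averaging theory, invariant torus, Hopf bifurcation, Neimark-Sacker bifurcation, Bruno condition}
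\subjclass[2020]{34C23, 34C29, 34C45}

\maketitle

\section{Introduction and statements of the main results}

This paper deals with families of differential equations
\begin{equation}\label{eq}
\dot\bx=\e\,\bF(t,\bx;\mu,\e),
\end{equation}
where $\bF$ is $T$-periodic in $t$, the variable $\bx$ ranges over an open subset of $\R^n$, $n\ge2$, and $\mu,\e$ are real parameters, $\e$ being small. We assume that $\bF$ is smooth, meaning $C^\infty$. We call \eqref{eq} \emph{analytic} if $\bF$ has a continuous extension which is holomorphic in $(\bx,\mu,\e)$ on a complex neighborhood independent of $t$.

Let $P(\bx;\mu,\e)$ be the time-$T$ map, or Poincar\'e map, of \eqref{eq}. Its Taylor coefficients in $\e$ are the \emph{averaged functions} $\bg_1,\bg_2,\dots$ (see \cite{LNT}); for instance, $\bg_1=\int_0^T\bF(t,\bx;\mu,0)\,dt$. If $\bg_l$ is the first one that does not vanish identically, then
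\[
P(\bx;\mu,\e)=\bx+\e^lG(\bx;\mu,\e),\qquad G(\bx;\mu,0)=\bg_l(\bx;\mu),
\]
where $G$ is smooth, and is analytic if \eqref{eq} is.

C\^andido and Novaes \cite{CN} proved, for $n=2$, that a transversal Hopf point of $\bg_l$ gives rise to an invariant torus of \eqref{eq}, provided that some Taylor coefficient in $\e$ of the first Lyapunov coefficient of $P$ is nonzero. Novaes and Pereira \cite{NP2} showed that this torus is normally hyperbolic, and Pereira \cite{P} recently obtained a version in arbitrary dimension. Tori are also produced by hyperbolic limit cycles of $\bg_l$ \cite{PNC,NP1}, in particular by those born in a degenerate Hopf bifurcation \cite{AGN}. All these results need a nondegeneracy condition on the nonlinear terms.

For equilibria of vector fields no such condition is needed: periodic orbits bifurcate whenever the eigenvalues cross the imaginary axis \cite{H,AY}. Our goal is to decide whether the same is true of the tori of \eqref{eq}. We show that it is true for almost every small $\e$, that it can fail for a dense set of $\e$, and we find the exact arithmetic condition under which it always holds.

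\subsection{Setting of the problem}
Our hypotheses only involve the linear part of $\bg_l$.
\begin{itemize}
\item[{\bf H1.}] \emph{$\bg_l(\bx_0;\mu_0)=0$, and $D_\bx\bg_l(\bx_0;\mu_0)$ has simple eigenvalues $\pm i\omega_0$, $\omega_0>0$, and no other eigenvalue on the imaginary axis.}
\end{itemize}
The zero $\bx_0$ continues to a zero of $\bg_l(\cdot\,;\mu)$, and $i\omega_0$ continues to an eigenvalue $\alpha(\mu)+i\beta(\mu)$ at that zero.
\begin{itemize}
\item[{\bf H2.}] \emph{Either $\alpha'(\mu_0)\neq0$, or \eqref{eq} is analytic and $\alpha$ changes sign at $\mu_0$.}
\end{itemize}
By the Implicit Function Theorem, $G$ has a unique zero $\bxi(\mu,\e)$ near $\bx_0$. It is the initial condition of a $T$-periodic solution. Let $\lambda(\mu,\e)=1+\e^l(\alpha(\mu)+i\beta(\mu))+\CO(\e^{l+1})$ be the corresponding eigenvalue of $D_\bx P$ at $\bxi(\mu,\e)$.

\begin{lemma}\label{curve}
Assume {\bf H1} and {\bf H2}. There exist $\e_0>0$ and a continuous function $\mu(\e)$ on $[0,\e_0)$, smooth for $\e>0$ and with $\mu(0)=\mu_0$, such that the following hold for $0<\e<\e_0$.
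\begin{itemize}
\item[{\bf 1.}] The function $\mu\mapsto|\lambda(\mu,\e)|-1$ has an isolated zero at $\mu(\e)$ and changes sign there. No multiplier other than $\lambda,\overline\lambda$ has modulus one.
\item[{\bf 2.}] $\lambda(\mu(\e),\e)=e^{i\theta(\e)}$, where $\theta(\e)=\e^l(\omega_0+o(1))$ and $\theta'(\e)>0$.
\end{itemize}
\end{lemma}

By an \emph{invariant torus} we mean the union of the orbits, in the extended phase space, through a $P$-invariant simple closed curve that does not contain $\bxi(\mu,\e)$. The torus is \emph{quasi-periodic} if the curve is the image of a $C^1$ embedding $K$ of $\R/2\pi\Z$ such that $P(K(\f))=K(\f+\vt)$, with $\vt/2\pi$ irrational. We say that \emph{tori bifurcate at $\e$} if there are $\mu_j\to\mu(\e)$ and invariant tori, for the parameters $(\mu_j,\e)$, whose curves shrink to the point $\bxi(\mu(\e),\e)$.

An \emph{approximation function} is a nondecreasing function $\Omega$ on the positive integers with $\Omega(k)\ge k$ and $\sum_kk^{-2}\log\Omega(k)<\infty$. It defines the closed set
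\[
\CD(\Omega)=\{\vt\in\R:\ |e^{ik\vt}-1|\ge1/\Omega(k)\text{ for all }k\ge1\}.
\]
An angle is \emph{Bruno} if it lies in some $\CD(\Omega)$. It is \emph{Diophantine} if one can take $\Omega(k)=k^\tau/\gamma$, with $\tau\ge1$ and $0<\gamma\le1$. These are the usual Bruno and Diophantine conditions on $\vt/2\pi$.

\subsection{Torus bifurcation from the linear part}
Our first main result removes the condition on the Lyapunov coefficient.

\begin{mtheorem}\label{A}
Assume {\bf H1} and {\bf H2}, and let $0<\e<\e_0$.
\begin{itemize}
\item[$(i)$] If $\theta(\e)$ is Diophantine, then quasi-periodic tori bifurcate at $\e$.
\item[$(ii)$] If \eqref{eq} is analytic and $\theta(\e)$ is Bruno, the same holds, with analytic embeddings $K$.
\end{itemize}
In particular, tori bifurcate at every $\e\in(0,\e_0)$ outside a set of Hausdorff dimension zero.
\end{mtheorem}

Neither arithmetic condition can be weakened.

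\begin{mtheorem}\label{B}
There are equations \eqref{eq} with $n=2$, $l=1$, $\mu_0=0$ and $\alpha(\mu)+i\beta(\mu)=\mu+i$ of each of the following kinds.
\begin{itemize}
\item[$(i)$] An analytic equation with $\theta(\e)=\e$ such that, for small $\e>0$, tori bifurcate at $\e$ if and only if $\theta(\e)$ is Bruno.
\item[$(ii)$] Given any sequence $\e_j\downarrow0$ with every $\e_j/2\pi$ a Liouville number, a smooth equation such that, for all large $j$, $\theta(\e_j)=\e_j$ and tori do not bifurcate at $\e_j$.
\end{itemize}
\end{mtheorem}

A third result, Theorem \ref{C}, shows that such failures require an infinite degeneracy. Under transversality, one nonzero Birkhoff coefficient of any fixed order makes the arithmetic condition unnecessary for small $\e$, even if that coefficient is purely imaginary. If it has a nonzero real part, we also recover the uniqueness and stability statements of \cite{CN}.

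\begin{remark}
The crossing cannot be dropped: for $\dot z=\e(\mu^2+i+|z|^2)z$, $z\in\C$, the modulus of every nonzero solution increases. Theorem \ref{A} does not assert uniqueness, asymptotic stability, or existence for a whole interval of $\mu$. All three fail for $\dot z=\e(\mu+i)z$.
\end{remark}

The proof of Theorem \ref{A} uses translated curves. These go back to R\"ussmann \cite{R1} and were applied to a codimension-two Hopf bifurcation by Chenciner \cite{Ch}; see Massetti \cite{M} for higher-dimensional Diophantine versions. We avoid a twist condition by an idea from Herman's last geometric theorem \cite{FK}: a continuously varying frequency either stays at a good value or passes through other good values. That theorem concerns maps with the intersection property, and R\"ussmann \cite{R2} treated analytic area-preserving maps under the Bruno condition. Here the crossing and a degree argument take the place of the intersection property.

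\subsection{Structure of the paper}
Section \ref{STC} proves the translated curve theorem that we need. Lemma \ref{curve} and Theorem \ref{A} are proved in Section \ref{SA}, and Theorem \ref{B} in Section \ref{SB}. Theorem \ref{C} is stated and proved in Section \ref{SC}. Section \ref{SE} gives an application to 3D vector fields.

\section{Translated curves}\label{STC}

We begin with two elementary facts about frequencies.

\begin{lemma}\label{freq}
Let $I$ be an interval of length $t\in(0,1]$.
\begin{itemize}
\item[$(a)$] $I$ meets $\CD(\Omega)$ for $\Omega(k)=14k^2/t$.
\item[$(b)$] If an endpoint of $I$ lies in $\CD(\Omega_0)$, then $I\cap\CD(\Omega)$ has positive measure for $\Omega(k)=30k^2\Omega_0(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
The set where $|e^{ik\vt}-1|<1/\Omega(k)$ consists of intervals of length at most $\pi/(k\Omega(k))$, and at most $kt/2\pi+2$ of them meet $I$. So the $k$th condition removes from $I$ a set of measure at most $(t+7/k)/\Omega(k)$. In case $(a)$ the total is at most $\frac{8t}{14}\sum k^{-2}<t$. In case $(b)$, if $2kt\Omega_0(k)\le1$, then $|e^{ik\vt}-1|\ge1/(2\Omega_0(k))$ on $I$ and nothing is removed. Otherwise $7/k<14t\Omega_0(k)$, and the measure removed is at most $t/(2k^2)$. Again the total is less than $t$.
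\end{proof}

Write $X=(\f,\rho,y)\in\R\times\R\times\R^{n-2}$, and use maximum norms. Fix a real square matrix $H_0$ of size $n-2$ with no eigenvalue of modulus one. For $n=2$, everything involving $y$ is omitted. Consider maps
\[
f(X)=LX+Q(X),\qquad L=\operatorname{diag}(1,\kappa_0,H),
\]
with $L,Q$ real and $Q$ $2\pi$-periodic in $\f$, in one of two settings.
\begin{itemize}
\item[(An)] $\Omega$ is any approximation function, $Q$ is holomorphic on the complex domain $|\Im\f|,|\rho|,|y|<1$, and $\|Q\|$ is its supremum norm there.
\item[(Sm)] $\Omega(k)=k^\tau/\gamma$, $Q$ is $C^p$ on the real domain $|\rho|,|y|\le1$, where $p=\lceil180\tau\rceil+1$, and $\|Q\|$ is its $C^p$ norm.
\end{itemize}
Put $K_0(\f)=(\f,0,0)$.

\begin{proposition}\label{TC}
There exist $\eta_0=\eta_0(H_0)>0$ and $\La_*=\La_*(H_0,\Omega)$, with $\La_*=C(H_0,\tau)\gamma^{-2}$ in case {\rm(Sm)}, having the following property. Suppose that
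\[
\La\ge\La_*,\quad|\kappa_0-1|+|H-H_0|\le\eta_0,\quad\|Q\|\le\La^{-31},\quad\vt\in\CD(\Omega).
\]
Then there are $a,b\in\R$ and a $C^1$ map $K$, analytic in case {\rm(An)}, such that $K-K_0$ is $2\pi$-periodic and
\begin{gather*}
f(K(\f))+(a,b,0)=K(\f+\vt),\\
\|K-K_0\|_{C^1}+|a-\vt|+|b|\le1/\La.
\end{gather*}
For fixed $\Omega$ and $\La$, the pair $(a,b)$ depends continuously on $(\vt,\kappa_0,H,Q)$, with the uniform topology on $Q$, and equals $(\vt,0)$ when $Q=0$.
\end{proposition}

\begin{proof}
We use a Newton scheme in a frame adapted to the curve, as in \cite{CCL}, with truncated Fourier series.

\smallskip
\noindent\emph{Step 1: scales.} Define
\begin{gather*}
\La_\nu=\La^{(3/2)^\nu},\qquad\delta_\nu=\La_\nu^{-30},\qquad N_\nu=\max\{N:\Omega(N)\le\La_\nu\},\\
\sigma_\nu=\frac{30\log\La_\nu}{N_\nu},\qquad s_\nu=s_\infty+2\sum_{j\ge\nu}\sigma_j,
\end{gather*}
where $s_\infty=1/8$ in case (An) and $s_\infty=0$ in case (Sm). Then $N_\nu\le\La_\nu$, $\sigma_\nu\ge1/\La_\nu$ and $e^{-N_\nu\sigma_\nu}=\delta_\nu$. Since $N_\nu<k$ means $\La_\nu<\Omega(k)$,
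\[
\sum_\nu\frac{\log\La_\nu}{N_\nu}\le2\sum_{k>N_0}\frac1{k^2}\sum_{\nu:\,N_\nu<k}\log\La_\nu\le6\sum_{k>N_0}\frac{\log\Omega(k)}{k^2}.
\]
Thus $s_0\le1/4$ for large $\La$. In case (Sm), the condition $\La\ge C(\tau)\gamma^{-2}$ gives $N_\nu\ge\frac12\La_\nu^{1/(2\tau)}$, and hence
\begin{equation}\label{snu}
s_\nu\le\La_\nu^{-1/(3\tau)}\le1/4,\qquad s_\nu^{p-1}\le\delta_\nu^2.
\end{equation}
In the rest of this proof, the constants in $\lesssim$ and $\CO(\cdot)$ and all further lower bounds on $\La$ depend only on $n$, $H_0$ and, in case (Sm), $\tau$.

Let $\CA_s$ be the space of $2\pi$-periodic functions which are continuous on $|\Im\f|\le s$, holomorphic inside, and real on $\R$, with the supremum norm $|\cdot|_s$. For $h\in\CA_s$, write $h^+=h(\cdot+\vt)$, and let $\langle h\rangle$ and $\hat h_k$ be the mean and the Fourier coefficients of $h$. Put
\[
[h]=\sum_{k\ne0}\Omega(|k|)\,|\hat h_k|.
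\]
In $\sum_{k\ge1}\Omega(k)e^{-ks_\nu}$, the terms with $k\le N_\nu$ contribute at most $\La_\nu^2$. For $j\ge\nu$, those with $N_j<k\le N_{j+1}$ contribute at most $\La_{j+1}^2\delta_j=\La_j^{-27}$. Therefore
\begin{equation}\label{bracket}
[h]\lesssim\La_\nu^2\,|h|_{s_\nu}.
\end{equation}

\smallskip
\noindent\emph{Step 2: analytic approximation.} Let
\[
\mathcal B_\nu=\{X\in\C^n:\ |\Im X|\le2s_\nu,\ |\Re\rho|,|\Re y|\le1/2\}.
\]
In case (An), put $Q_\nu=Q$. In case (Sm), first multiply $Q$ by a fixed cutoff equal to one on $|\rho|,|y|\le1/2$. The Jackson--Moser--Zehnder lemma \cite[Lemma 3]{S} provides convolution operators $S_s$, $0<s\le1$, such that $S_sQ$ is real, entire and periodic in $\f$, and has this property: for $|\Im X|\le s$, each derivative of $S_sQ$ of order $j\le p$ differs by $\CO(s^{p-j}\|Q\|)$ from the Taylor polynomial of degree $p-j$, centered at $\Re X$, of the same derivative of $Q$. Put $Q_\nu=S_{2s_\nu}Q$. In both cases $Q_\nu\to Q$ uniformly on real points with $|\rho|,|y|\le1/2$. By Cauchy's estimates or by \eqref{snu},
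\begin{equation}\label{approx}
\|Q_\nu\|_{C^2(\mathcal B_\nu)}\lesssim\La^{-31},\qquad\|Q_{\nu+1}-Q_\nu\|_{C^1(\mathcal B_{\nu+1})}\lesssim\delta_\nu^2.
\end{equation}
Write $f_\nu=L+Q_\nu$.

\smallskip
\noindent\emph{Step 3: the induction.} Split vectors and matrices into blocks of sizes $1,1,n-2$. At stage $\nu$ we have a curve $K_\nu$ and a vector function $V_\nu$, with the entries of $K_\nu-K_0$, $K_\nu'$, $V_\nu$ in $\CA_{s_\nu}$, a real vector $u_\nu=(a_\nu,b_\nu,0)$, and $\kappa_\nu\in\R$. Let $W_\nu$ be the matrix with columns $K_\nu',V_\nu,e_3,\dots,e_n$, and set
\begin{gather*}
E_\nu=f_\nu(K_\nu)+u_\nu-K_\nu^+,\qquad M_\nu=(W_\nu^+)^{-1}Df_\nu(K_\nu)W_\nu,\\
Y_\nu=\big((M_\nu)_{22}-\kappa_\nu,\ (M_\nu)_{32}\big).
\end{gather*}
We claim that the data can be chosen so that
\begin{itemize}
\item[(I)] $|E_\nu|_{s_\nu}+|Y_\nu|_{s_\nu}\le\delta_\nu$;
\item[(II)] for $j<\nu$, passing from stage $j$ to stage $j+1$ changes each of $K,W,M,u,\kappa$ by at most $\La_j^{-22}$ in the norm $|\cdot|_{s_{j+1}}$.
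\end{itemize}
Start from $K_0$, $V_0=e_2$, $u_0=(\vt,0,0)$ and $\kappa_0$. By \eqref{approx}, (I) holds and $|M_0-L|_{s_0}\le\delta_0$. At any stage, summing the increments in (II) and using \eqref{bracket} gives
\begin{equation}\label{close}
\begin{gathered}
|K_\nu-K_0|_{s_\nu}+|W_\nu-I|_{s_\nu}+|M_\nu-L|_{s_\nu}\lesssim\La^{-22},\\
|u_\nu-u_0|+|\kappa_\nu-\kappa_0|\lesssim\La^{-22},\qquad[(M_\nu)_{12}]\lesssim\La^{-19}.
\end{gathered}
\end{equation}
All curves used below are real on $\R$, close to $K_0$, and have derivative bounded by $2$. They therefore map any strip $|\Im\f|\le s\le s_\nu$ on which they are considered into $\mathcal B_\nu$, so all compositions are defined.

Assume (I) and (II) at stage $\nu$, and drop the index $\nu$ except in $\La_\nu$. Three linear facts will be used.

First, $\zeta\mapsto H_0\zeta-\zeta^+$ is invertible on $\CA_s^{n-2}$, with a bound independent of $s$ and $\vt$; its inverse is given by geometric series on the stable and unstable spaces of $H_0$. For small $\eta_0$ and large $\La$, the same is true of the nearby operators that appear below.

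Second, let $\Pi$ be the projection onto the Fourier modes $0<|k|\le N$. For real $\kappa\ge1/2$ we have $|\kappa-e^{ik\vt}|^2=(1-\kappa)^2+\kappa|1-e^{ik\vt}|^2$. So $\kappa\zeta-\zeta^+=\Pi h$ has a unique solution with $\zeta=\Pi\zeta$, and
\begin{equation}\label{cohom}
|\hat\zeta_k|\le2\Omega(|k|)|\hat h_k|,\qquad|\zeta|_s\lesssim\La_\nu^2|h|_s.
\end{equation}

Third, the Fourier tail satisfies
\begin{equation}\label{tail}
|h-\langle h\rangle-\Pi h|_{s-\sigma}\lesssim\sigma^{-1}e^{-N\sigma}|h|_s\le\La_\nu\delta\,|h|_s.
\end{equation}
These facts also hold with $s-\sigma$ in place of $s$.

\smallskip
\noindent\emph{Step 4: correction of the curve.} Differentiating the definition of $E$ gives $Me_1=e_1+(W^+)^{-1}E'$. By (I),
\[
|M-M^\triangle|_{s-\sigma}\lesssim\La_\nu\delta,\qquad\text{where }
M^\triangle=\begin{pmatrix}1&M_{12}&M_{13}\\0&\kappa&M_{23}\\0&0&M_{33}\end{pmatrix}.
\]
Given $g\in\CA_s^n$, define $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ by solving, in this order,
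\begin{align*}
M_{33}\zeta_3-\zeta_3^+&=g_3,\\
\kappa\zeta_2-\zeta_2^+&=\Pi h_2,&h_2&=g_2-M_{23}\zeta_3,\\
\zeta_1-\zeta_1^+&=\Pi h_1,&h_1&=g_1-M_{12}\zeta_2-M_{13}\zeta_3.
\end{align*}
Then $|\zeta_3|_s+|h_2|_s\lesssim|g|_s$, $|h_1|_s\lesssim\La_\nu^2|g|_s$ and $|\zeta|_s\lesssim\La_\nu^4|g|_s$. Consider the linear map $m(g)=(\langle h_1\rangle,\langle h_2\rangle)$. Although $\zeta_2$ may be large, the first bound in \eqref{cohom} gives $|\langle M_{12}\zeta_2\rangle|\le2[M_{12}]\,|h_2|_s$. Hence, by \eqref{close},
\[
\big|m(g)-(\langle g_1\rangle,\langle g_2\rangle)\big|\lesssim\La^{-19}|g|_s.
\]
It follows that $w\mapsto m((W^+)^{-1}w)$, for constant $w\in\R^2\times\{0\}$, is close to the identity of $\R^2$. There is thus a unique such $w$ for which
\[
g=-(W^+)^{-1}(E+w)
\]
satisfies $m(g)=0$, and $|w|+|g|_s\lesssim\delta$. For this $g$, \eqref{tail} yields
\[
|M^\triangle\zeta-\zeta^+-g|_{s-\sigma}\lesssim\La_\nu^3\delta^2.
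\]
Put $K_{\nu+1}=K+W\zeta$ and $u_{\nu+1}=u+w$. By Taylor's formula, on $|\Im\f|\le s-\sigma$,
\begin{equation}\label{newE}
\begin{aligned}
f_\nu(K_{\nu+1})+u_{\nu+1}-K_{\nu+1}^+&=W^+(M\zeta-\zeta^+-g)+\CO(|\zeta|_s^2)\\
&=\CO(\La_\nu^8\delta^2).
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 5: correction of the frame.} Form $\widetilde W$, $\widetilde M$ and $\widetilde Y=(\widetilde Y_2,\widetilde Y_3)$ from $K_{\nu+1}$, $V$, $\kappa$ and $f_\nu$. On $|\Im\f|\le s-\sigma$ they differ from $W,M,Y$ by $\CO(\La_\nu^5\delta)$, by Cauchy's estimate. Solve
\[
\widetilde M_{33}v_3-\kappa v_3^+=-\widetilde Y_3,\qquad\kappa(v_2-v_2^+)=-\Pi h,\quad h=\widetilde Y_2+\widetilde M_{23}v_3.
\]
On that strip $v_3$ and $h$ are $\CO(\La_\nu^5\delta)$, and $v_2=\CO(\La_\nu^7\delta)$. Let $Z$ be the matrix with second column $(0,v_2,v_3)$ and all other columns zero. Put
\[
W_{\nu+1}=\widetilde W(I+Z),\qquad\kappa_{\nu+1}=\kappa+\langle h\rangle.
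\]
This changes only the second column of $\widetilde W$, and so defines $V_{\nu+1}$. The matrix $\widetilde M$ becomes
\[
(I+Z^+)^{-1}\widetilde M(I+Z)=\widetilde M+\widetilde MZ-Z^+\widetilde M+\CO(\La_\nu^{14}\delta^2).
\]
Up to $\CO(\La_\nu^{14}\delta^2)$, its $(3,2)$ block is $\widetilde Y_3+\widetilde M_{33}v_3-\kappa v_3^+=0$, and its $(2,2)$ entry is
\[
\kappa+h+\kappa(v_2-v_2^+)=\kappa_{\nu+1}+(h-\langle h\rangle-\Pi h).
\]
By \eqref{tail}, the last term is $\CO(\La_\nu^6\delta^2)$ on $|\Im\f|\le s-2\sigma=s_{\nu+1}$.

Replacing $f_\nu$ by $f_{\nu+1}$ costs $\CO(\delta^2)$, by \eqref{approx}. Together with \eqref{newE}, this gives
\[
|E_{\nu+1}|_{s_{\nu+1}}+|Y_{\nu+1}|_{s_{\nu+1}}\lesssim\La_\nu^{14}\delta_\nu^2=\La_\nu^{-1}\delta_{\nu+1}.
\]
All increments are $\CO(\La_\nu^7\delta_\nu)=\CO(\La_\nu^{-23})$. So (I) and (II) hold at stage $\nu+1$ if $\La$ is large.

\smallskip
\noindent\emph{Step 6: the limit.} By (II), $u_\nu$ converges, and $K_\nu$ and $K_\nu'$ converge uniformly on $|\Im\f|\le s_\infty$. The limits satisfy the required equation by (I), and the required bound by \eqref{close}. Each operation above produces functions that are jointly continuous in $\f$ and in $(\vt,\kappa_0,H,Q)$, and the convergence is uniform in these data. This proves continuity. If $Q=0$, all corrections vanish.
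\end{proof}

\section{Proofs of Lemma \ref{curve} and Theorem \ref{A}}\label{SA}

\begin{proof}[Proof of Lemma \ref{curve}]
The multipliers are the numbers $1+\e^l\varkappa$, where $\varkappa$ is an eigenvalue of $D_\bx G$ at $\bxi(\mu,\e)$. By {\bf H1}, all but two of the $\varkappa$ have real part bounded away from zero. The corresponding multipliers are off the unit circle for small $\e>0$. Moreover,
\[
\log\lambda(\mu,\e)=\e^l\big(\widetilde\alpha(\mu,\e)+i\widetilde\beta(\mu,\e)\big),
\]
where $\widetilde\alpha,\widetilde\beta$ are as regular as $G$ and reduce to $\alpha,\beta$ at $\e=0$.

If $\alpha'(\mu_0)\neq0$, solve $\widetilde\alpha(\mu(\e),\e)=0$ by the Implicit Function Theorem. Otherwise $\widetilde\alpha$ is analytic and $\alpha$ has a zero of odd order at $\mu_0$. By the theorems of Weierstrass and Puiseux, the complex zeros of $\widetilde\alpha(\cdot,\e)$ near $\mu_0$ are given by convergent power series in some $\e^{1/q}$, and their total multiplicity is odd. Distinct series have distinct values for small $\e>0$, and the non-real series occur in conjugate pairs. So some real series has odd multiplicity, and we take it as $\mu(\e)$.

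In both cases $\theta(\e)=\e^l\widetilde\beta(\mu(\e),\e)$, where the second factor is a smooth function of $\e^{1/q}$, for some $q\ge1$, equal to $\omega_0$ at $0$. Hence $\theta'(\e)=\e^{l-1}(l\omega_0+o(1))>0$.
\end{proof}

The next result is a Hopf theorem for maps with no condition on the nonlinear terms.

\begin{theorem}\label{maps}
Let $P_\sigma$ be a smooth (resp.\ analytic) one-parameter family of local diffeomorphisms of $\R^n$ fixing $0$. Suppose that $DP_\sigma(0)$ has simple eigenvalues $\lambda(\sigma),\overline{\lambda(\sigma)}$ and no others of modulus one. Suppose that $|\lambda(\sigma)|-1$ has an isolated zero at $\sigma=0$ and changes sign there, and that $\lambda(0)=e^{i\theta}$ with $\theta$ Diophantine (resp.\ Bruno). Then there are $\sigma_j\to0$, Bruno angles $\vt_j\to\theta$, and $C^1$ (resp.\ analytic) embeddings $K_j:\R/2\pi\Z\to\R^n\setminus\{0\}$ tending uniformly to $0$, such that
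\[
P_{\sigma_j}(K_j(\f))=K_j(\f+\vt_j).
\]
\end{theorem}

\begin{proof}
Choose $\Omega_0$ with $\theta\in\CD(\Omega_0)$, of the form $k^\tau/\gamma$ in the smooth case, and let $\Omega(k)=30k^2\Omega_0(k)$. In linear coordinates $(z,w)\in\C\times\R^{n-2}$ depending smoothly on $\sigma$,
\[
P_\sigma(z,w)=(\lambda(\sigma)z,H(\sigma)w)+\CO(|z|^2+|w|^2).
\]
Write $\lambda(\sigma)=e^{A(\sigma)+iB(\sigma)}$ with $B(0)=\theta$. For $r>0$, substitute $z=re^{\rho+i\f}$ and $w=ry$. The map becomes
\begin{equation}\label{blow}
X\mapsto(\f,\rho,H(\sigma)y)+Q_{r,\sigma}(X)+(B(\sigma),A(\sigma),0).
\end{equation}
Here $\|Q_{r,\sigma}\|=\CO(r)$ uniformly in $\sigma$, in the norm of (Sm) or (An) respectively. With $Q_{0,\sigma}=0$, the perturbation is continuous in $(r,\sigma)$ for $r\ge0$.

Apply Proposition \ref{TC} with $H_0=H(0)$, $\kappa_0=1$ and a fixed large $\La$. For small $r\ge0$, small $|\sigma|$ and $\vt\in\CD(\Omega)$, we obtain a curve $K$ and a continuous map
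\[
\Psi(r,\sigma,\vt)=\big(a-B(\sigma),\ b-A(\sigma)\big).
\]
At a zero of $\Psi$ with $r>0$ and $\vt\in\CD(\Omega)$, the map \eqref{blow} sends $K(\f)$ to $K(\f+\vt)$. Since $K$ is $C^1$-close to $K_0$, it gives an embedded circle whose distance from the origin is of order $r$. It therefore suffices to find, for each small $\eta>0$, such a zero with $r,|\sigma|,|\vt-\theta|\le\eta$.

Choose $\eta'\in(0,\eta]$ such that, on $[-\eta',\eta']$, the function $A$ vanishes only at $0$ and $|B-\theta|<\eta$. Let $\CR=[-\eta',\eta']\times[\theta-\eta,\theta+\eta]$. At $r=0$,
\[
\Psi(0,\sigma,\vt)=(\vt-B(\sigma),-A(\sigma)).
\]
Use this formula to define $\Psi$ on all of $\{0\}\times\CR$. Then extend $\Psi$ continuously to $[0,r_0]\times\CR$, for a small $r_0>0$, by Tietze's theorem.

The only zero of $\Psi(0,\cdot)$ is $(0,\theta)$. Its first component has opposite signs on the sides $\vt=\theta\pm\eta$, and its second component has opposite signs on the sides $\sigma=\pm\eta'$. So its degree on $\CR$ is $\pm1$. Decrease $r_0$ so that $r_0\le\eta$ and $\Psi$ has no zero on $[0,r_0]\times\partial\CR$. By the Leray--Schauder continuation theorem \cite{LS}, the zero set of $\Psi$ contains a connected set $\mathcal C$ meeting both $r=0$ and $r=r_0$.

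The projection of $\mathcal C$ to the $\vt$-axis is an interval containing $\theta$. If this interval is $\{\theta\}$, any point of $\mathcal C$ with $r=r_0$ is a zero of the required kind. Otherwise, by Lemma \ref{freq}$(b)$, it contains some $\vt\in\CD(\Omega)\setminus\{\theta\}$. A point of $\mathcal C$ over this $\vt$ has $r>0$, and is again of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $\e$, put $\sigma=\mu-\mu(\e)$, and translate $\bxi(\mu,\e)$ to the origin. By Lemma \ref{curve}, Theorem \ref{maps} applies to the Poincar\'e map and gives $(i)$ and $(ii)$. The angles which are not Diophantine form a set of Hausdorff dimension zero. So does their preimage under $\theta$, which is a diffeomorphism of $(0,\e_0)$ onto its image.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{SB}

We use two published results.
\begin{itemize}
\item (Yoccoz \cite{Y}.) If $\zeta\mapsto e^{i\theta}(\zeta+\zeta^2)$ is holomorphically linearizable at $0$, then $\theta$ is Bruno. The case of rational $\theta/2\pi$ is elementary, since no iterate of this polynomial is the identity.
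\item (Fayad and Saprykina \cite{FS}.) Let $\mathcal S_\theta$ be the $C^\infty$ closure of the set of conjugates of the rotation $z\mapsto e^{i\theta}z$ by smooth area-preserving diffeomorphisms of the closed unit disc. If $\theta/2\pi$ is a Liouville number, then weakly mixing, hence ergodic, maps are dense in $\mathcal S_\theta$.
\end{itemize}

It is enough to construct the Poincar\'e maps. Indeed, let $P=\mathrm{id}+\e G$ be a smooth or analytic family on the unit disc. Take a smooth function $\chi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, and put $\Phi_t=\mathrm{id}+\e\chi(t)G$. For small $\e$, the equation
\[
\dot z=\e\,\chi'(t)\,G(\Phi_t^{-1}(z);\mu,\e),\qquad|z|<3/4,
\]
extended $1$-periodically in $t$, is of the form \eqref{eq} and is analytic if $G$ is. Its solutions are $\Phi_t(z)$, so its Poincar\'e map on $|z|\le1/2$ is $P$.

\smallskip
$(i)$ Take
\[
P(z;\mu,\e)=e^{\e(\mu+i)}(z+\e z^2),\qquad|\mu|<1.
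\]
Then $\bg_1=(\mu+i)z+z^2$, $\bxi=0$, $\mu(\e)=0$ and $\theta(\e)=\e$. If $\e$ is Bruno, tori bifurcate by Theorem \ref{A}.

Conversely, suppose that for some $\mu$ there is an invariant simple closed curve in $0<|z|<1/2$, and let $U$ be its interior. For small $\e$, the map $P$ is injective on the unit disc, so $P(U)=U$. By Brouwer's theorem, $P$ has a fixed point in $\overline U$. The nonzero fixed point of $P$ has modulus $|\mu+i|+\CO(\e)>1/2$, so $0\in U$. A Riemann map of $(U,0)$ conjugates $P$ to an automorphism of the disc fixing $0$, that is, to a rotation. Hence $\mu=0$ and $P$ is linearizable. In the variable $\zeta=\e z$ it reads $e^{i\e}(\zeta+\zeta^2)$, so $\e$ is Bruno.

\smallskip
$(ii)$ Choose smooth functions $\chi_j$ with disjoint compact supports in $(0,\infty)$ and $\chi_j(\e_j)=1$. Choose an ergodic $f_j\in\mathcal S_{\e_j}$ so close to the rotation that
\[
q_j(z,\e)=\chi_j(\e)\big(f_j(z)-e^{i\e_j}z\big)
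\]
has $C^j$ norm at most $2^{-j}$, and that $f_j$ has a nondegenerate fixed point within $2^{-j}$ of $0$. This fixed point persists for the conjugates of the rotation that approximate $f_j$, so its multipliers are $e^{\pm i\e_j}$. The sum $\sum q_j$ is smooth, and flat at $\e=0$. Put
\[
P(z;\mu,\e)=e^{\e\mu}\Big(e^{i\e}z+\sum_jq_j(z,\e)\Big).
\]
Then $\bg_1=(\mu+i)z$. At $\e=\e_j$ we have $P=e^{\e_j\mu}f_j$, which is injective and multiplies areas by $e^{2\e_j\mu}$. Thus $\mu(\e_j)=0$ and $\theta(\e_j)=\e_j$ for large $j$. An invariant simple closed curve in $|z|<1/2$ would bound an invariant domain. Comparing areas gives $\mu=0$, and then the domain contradicts the ergodicity of $f_j$. \qed

\section{Higher order Birkhoff coefficients}\label{SC}

\subsection{Setting of the problem}
In this section we assume {\bf H1} and $\alpha'(\mu_0)\ne0$. Fix a large even integer $M$, let $\e>0$ be so small that $(M+1)\theta(\e)<2\pi$, and put $\sigma=\mu-\mu(\e)$. We recall the standard reduction to normal form (see \cite{I}).

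Take linear coordinates centered at $\bxi(\mu,\e)$ in which $D_\bx G$ is block diagonal, so that the linear part of $P$ is $(z,w)\mapsto(\lambda z,Hw)$. They can be chosen as regular in $(\mu,\e)$ near $(\mu_0,0)$ as $G$ is. For fixed $\e$, there is a family of two-dimensional center manifolds, of any prescribed finite smoothness in $(z,\sigma)$, containing all compact invariant sets near the fixed point. On it we remove the nonresonant monomials of degrees $2,\dots,M$ in turn. The map becomes
\begin{equation}\label{NF}
z\mapsto z\exp\big(A(s,\sigma)+iB(s,\sigma)+R(z,\sigma)\big),\qquad s=|z|^2.
\end{equation}
Here $A,B$ are real polynomials in $s$, with coefficients $C^2$ in $\sigma$. The remainder $R$ and its derivatives in $(\log|z|,\arg z)$, up to any prescribed order, are continuous and are $\CO(s^{M/2})$ uniformly in $\sigma$. We have $A(0,\sigma)=d\sigma+\CO(\sigma^2)$, where $d=\e^l(\alpha'(\mu_0)+\CO(\e))$. Write
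\[
A(s,0)+iB(s,0)=i\theta(\e)+\sum_{1\le j<M/2}c_j(\e)s^j,\qquad\ell_j(\e)=\Re c_j(\e).
\]
The $c_j$ are the \emph{Birkhoff coefficients}; they do not change when $M$ is increased. Up to a positive factor, $\ell_1$ is the first Lyapunov coefficient of $P$.

\subsection{Torus bifurcation for every small $\e$}

\begin{mtheorem}\label{C}
Assume {\bf H1} and $\alpha'(\mu_0)\ne0$. For each $m\ge1$ there exists $\bar\e_m>0$ such that the following hold for $0<\e<\bar\e_m$.
\begin{itemize}
\item[$(i)$] Suppose that $\ell_1(\e),\dots,\ell_m(\e)$ are not all zero, and let $\ell_j(\e)$ be the first nonzero one. There is a neighborhood of the periodic solution which, for $\mu$ near $\mu(\e)$, contains exactly one invariant torus if
\[
\alpha'(\mu_0)\,\ell_j(\e)\,(\mu-\mu(\e))<0,
\]
and none otherwise. Its curve is $C^1$, normally hyperbolic, and of size comparable to $|\mu-\mu(\e)|^{1/(2j)}$. Within the center manifold, it attracts if $\ell_j(\e)<0$ and repels if $\ell_j(\e)>0$.
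\item[$(ii)$] Suppose that $\ell_1(\e),\dots,\ell_m(\e)$ all vanish but $c_1(\e),\dots,c_m(\e)$ do not all vanish. Then quasi-periodic tori bifurcate at $\e$.
\end{itemize}
Consequently, if \eqref{eq} is analytic, then tori bifurcate at every sufficiently small $\e>0$, unless every $c_j$ vanishes identically.
\end{mtheorem}

The case $m=1$ of $(i)$ is the Neimark-Sacker bifurcation of \cite{CN,NP2,P}. The proof of $(i)$ is the classical graph transform argument \cite{La,I}; weak foci of higher order are treated for Euler-type maps in \cite{HI}. We include it because the last assertion needs both cases.

\begin{proof}
Take $M=128(2m+1)$. Choose $\bar\e_m$ so that \eqref{NF} is available and $d$ has the sign of $\alpha'(\mu_0)$. Fix $\e\in(0,\bar\e_m)$; constants and neighborhoods may depend on it.

\smallskip
$(i)$ We have
\begin{equation}\label{Aexp}
A(s,\sigma)=d\sigma+\ell_js^j+\CO(\sigma^2+|\sigma|s+s^{j+1}).
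\end{equation}
After inverting the map and changing the sign of $\sigma$, if necessary, we may assume $\ell_j<0<d$. We work with $s$ and $|\sigma|$ small. For $\sigma\le0$ we get $A+\Re R\le-c(|\sigma|+s^j)$ with $c>0$. So all orbits tend to the fixed point and there is no torus.

For $\sigma>0$, the function $A(\cdot,\sigma)$ has a zero $s_\sigma\sim(d\sigma/|\ell_j|)^{1/j}$. On $J=[s_\sigma/2,2s_\sigma]$ we have $s\,\partial_sA=j\ell_js^j(1+o(1))$ as $\sigma\to0$. Put $\delta=s_\sigma^j$ and $z=\sqrt{s_\sigma}\,e^{\delta u+i\f}$. One iterate changes $u$ by $(A+\Re R)/\delta$.

The function $A$ has the sign of $-u$. Its modulus is comparable to $\delta^2|u|$ for $s\in J$, and to $\delta+s^j$ for $s\notin J$. Since $M>4j$, it dominates $R$ where $|u|\ge1$. There, each iterate moves $u$ towards $0$ by a step smaller than $|u|$. Hence every orbit other than the fixed point enters the annulus $|u|\le1$. On this annulus the map is
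\[
(\f,u)\mapsto\big(\f+B(s_\sigma,\sigma),\ (1-2j|\ell_j|\delta)u\big)+o(\delta),
\]
with the error measured in $C^1$. Its graph transform preserves the $1$-Lipschitz graphs over $\f$, and contracts vertical distances by the factor $1-2j|\ell_j|\delta+o(\delta)$. So there is a unique invariant graph, and it attracts the annulus uniformly. The tangential rate is $1+o(\delta)$, so this graph is $C^1$ and normally hyperbolic \cite{HPS}. Any invariant simple closed curve avoiding the fixed point is contained in the graph, and therefore equals it.

\smallskip
$(ii)$ Let $c_j=i\beta_j$, $j\le m$, be the first nonzero coefficient. For small $h>0$, consider the rectangle
\[
\CR=\{(s,\sigma):\ h\le s\le2h,\ |\sigma|\le h^{j+1/2}\}.
\]
Formula \eqref{Aexp} holds with $\ell_j=0$. Thus, on $\CR$,
\begin{equation}\label{AB}
A=d\sigma+\CO(h^{j+1}),\qquad B=\theta(\e)+\beta_js^j+\CO(h^{j+1/2}).
\end{equation}
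Let $\gamma=|\beta_j|h^j/28$ and $\Omega(k)=k^2/\gamma$. By Lemma \ref{freq}$(a)$, there is $\vt\in\CD(\Omega)$ between $\theta(\e)+\frac54\beta_jh^j$ and $\theta(\e)+\frac74\beta_jh^j$. Put $\La=h^{-2j-1}$ and $\eta=\La^{-32}$. By the choice of $M$, we have $h^{M/2}\le\eta^2$.

For $(s,\sigma)\in\CR$, now regarded as parameters, substitute $z=\sqrt s\,e^{\eta\rho+i\f}$ in \eqref{NF}. We obtain
\[
(\f,\rho)\mapsto(\f,\kappa_0\rho)+Q(\f,\rho)+\big(B(s,\sigma),\ A(s,\sigma)/\eta\big),
\]
where $\kappa_0=1+2s\,\partial_sA(s,\sigma)=1+\CO(h)$. By Taylor's formula, in the norm of (Sm) with $\tau=2$,
\[
\|Q\|=\CO(\eta+h^{M/2}/\eta)=\CO(\La^{-32}).
\]
Also $\La\gamma^2\to\infty$ as $h\to0$. So Proposition \ref{TC} applies for small $h$. It gives continuous functions $a,b$ on $\CR$ with $|a-\vt|+|b|\le h^{2j+1}$.

By \eqref{AB}, $B-a$ has opposite signs on the sides $s=h$ and $s=2h$, while $A-\eta b$ has opposite signs on the sides $\sigma=\pm h^{j+1/2}$. By the Poincar\'e--Miranda theorem, they have a common zero in $\CR$. At that point the translated curve is invariant, with rotation angle $\vt$. Letting $h\to0$ proves $(ii)$.

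\smallskip
Finally, suppose that \eqref{eq} is analytic. Then $\mu(\e)$ and the Taylor coefficients of $P$ at $\bxi(\mu(\e),\e)$ are analytic at $\e=0$. Each $c_j$ is computed from them by finitely many rational operations. Besides $\lambda$ and $\overline\lambda$, the only quantities inverted are the matrices $\lambda^k\overline\lambda^{\,k'}I-H$ and the numbers $\lambda^k\overline\lambda^{\,k'}-\lambda$ with $k-k'\ne1$, together with their conjugates. By {\bf H1}, each of these is $\e^l$ times an analytic function invertible at $\e=0$. So $c_j$ is meromorphic at $\e=0$. If some $c_m$ is not identically zero, it has no zero in an interval $(0,\e_*)$, and either $(i)$ or $(ii)$ applies for each small $\e>0$.
\end{proof}

\section{Invariant tori in 3D vector fields}\label{SE}

Consider the vector fields
\begin{equation}\label{3D}
\dot x=-y+\e X,\qquad\dot y=x+\e Y,\qquad\dot z=\e Z,
\end{equation}
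where $X,Y,Z$ are smooth functions of $(x,y,z;\mu,\e)$ away from the $z$-axis. Define
\[
\bg_1(r,z;\mu)=\int_0^{2\pi}(X\cos t+Y\sin t,\ Z)\,dt,
\]
with $X,Y,Z$ evaluated at $(r\cos t,r\sin t,z;\mu,0)$.

\begin{proposition}\label{app}
Suppose that $\bg_1$ satisfies {\bf H1} at $(r_0,z_0;\mu_0)$, with $r_0>0$, and that $\alpha'(\mu_0)\ne0$. Then, for all small $\e>0$ outside a set of Hausdorff dimension zero, invariant tori of \eqref{3D} bifurcate at $\mu=\mu(\e)$ from a periodic orbit close to the circle $x^2+y^2=r_0^2$, $z=z_0$.
\end{proposition}

\begin{proof}
Near this circle the polar angle has derivative $1+\CO(\e)$. Using it as time turns \eqref{3D} into a $2\pi$-periodic equation \eqref{eq} for $(r,z)$, whose first averaged function is $\bg_1$. Theorem \ref{A} applies.
\end{proof}

For example, the family in \cite[Section 5]{CN} has the form \eqref{3D}. It depends on two constants $a,b$ and has unspecified terms of order $\e^3$. In the variable $w=r-1+iz$, its first averaged function is
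\[
\bg_1=30\pi(\mu+i+a|w|^2)w.
\]
A torus is obtained in \cite{CN} when $(a,b)\ne(0,0)$. Since $\alpha(\mu)=30\pi\mu$, Proposition \ref{app} also applies when $a=b=0$, whatever the smooth terms of order $\e^3$ may be.

\begin{thebibliography}{99}

\bibitem{AY} J.~C. Alexander and J.~A. Yorke, Global bifurcations of periodic orbits, \emph{Amer. J. Math.} 100 (1978), 263--292.

\bibitem{AGN} L.~Q. Arakaki, L.~F.~S. Gouveia, and D.~D. Novaes, Normally hyperbolic limit tori near monodromic singularities in 3D polynomial vector fields, arXiv:2507.17932.

\bibitem{CCL} R.~Calleja, A.~Celletti, and R.~de la Llave, A KAM theory for conformally symplectic systems: efficient algorithms and their validation, \emph{J. Differential Equations} 255 (2013), 978--1049.

\bibitem{CN} M.~R. C\^andido and D.~D. Novaes, On the torus bifurcation in averaging theory, \emph{J. Differential Equations} 268 (2020), 4555--4576; arXiv:1810.02992.

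\bibitem{Ch} A.~Chenciner, Bifurcations de points fixes elliptiques. I. Courbes invariantes, \emph{Publ. Math. IH\'ES} 61 (1985), 67--127.

\bibitem{FK} B.~Fayad and R.~Krikorian, Herman's last geometric theorem, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 193--219.

\bibitem{FS} B.~Fayad and M.~Saprykina, Weak mixing disc and annulus diffeomorphisms with arbitrary Liouville rotation number on the boundary, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 38 (2005), 339--364.

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{HI} J.~Hofbauer and G.~Iooss, A Hopf bifurcation theorem for difference equations approximating a differential equation, \emph{Monatsh. Math.} 98 (1984), 99--113.

\bibitem{H} E.~Hopf, Abzweigung einer periodischen L\"osung von einer station\"aren L\"osung eines Differentialsystems, \emph{Ber. Math.-Phys. Kl. S\"achs. Akad. Wiss. Leipzig} 94 (1942).

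\bibitem{I} G.~Iooss, \emph{Bifurcation of maps and applications}, North-Holland, 1979.

\bibitem{La} O.~E. Lanford III, Bifurcation of periodic solutions into invariant tori: the work of Ruelle and Takens, in Lecture Notes in Math. 322, Springer, 1973, 159--192.

\bibitem{LS} J.~Leray and J.~Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (1934), 45--78.

\bibitem{LNT} J.~Llibre, D.~D. Novaes, and M.~A. Teixeira, Higher order averaging theory for finding periodic solutions via Brouwer degree, \emph{Nonlinearity} 27 (2014), 563--583.

\bibitem{M} J.~E. Massetti, A normal form \`a la Moser for diffeomorphisms and a generalization of R\"ussmann's translated curve theorem to higher dimensions, \emph{Anal. PDE} 11 (2018), 149--170.

\bibitem{NP1} D.~D. Novaes and P.~C.~C.~R. Pereira, Invariant tori via higher order averaging method: existence, regularity, convergence, stability, and dynamics, \emph{Math. Ann.} 389 (2024), 543--590.

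\bibitem{NP2} D.~D. Novaes and P.~C.~C.~R. Pereira, Normal hyperbolicity in secondary Hopf bifurcations, arXiv:2507.10721.

\bibitem{P} P.~C.~C.~R. Pereira, Bifurcations in near-identity families of maps, arXiv:2612.11661.

\bibitem{PNC} P.~C.~C.~R. Pereira, D.~D. Novaes, and M.~R. C\^andido, A mechanism for detecting normally hyperbolic invariant tori in differential equations, \emph{J. Math. Pures Appl.} 177 (2023), 1--45.

\bibitem{R1} H.~R\"ussmann, Kleine Nenner. I. \"Uber invariante Kurven differenzierbarer Abbildungen eines Kreisringes, \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1970), 67--105.

\bibitem{R2} H.~R\"ussmann, Stability of elliptic fixed points of analytic area-preserving mappings under the Bruno condition, \emph{Ergodic Theory Dynam. Systems} 22 (2002), 1551--1573.

\bibitem{S} D.~A. Salamon, The Kolmogorov--Arnold--Moser theorem, \emph{Math. Phys. Electron. J.} 10 (2004), Paper 3.

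\bibitem{Y} J.-C. Yoccoz, Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques, \emph{Ast\'erisque} 231 (1995), 3--88.

\end{thebibliography}

\end{document}
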